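# Fluctuations and Market Friction beyond the Linear Regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the volatility of stock prices in terms of their response to order imbalances, using the full nonlinear soft spin model. For one stock with balanced orders, the volatility exceeds its linear fluctuation-dissipation value by at most 3.3%. This bound is optimal, holds on every time scale, and includes the critical point. For any number of positively coupled stocks with a convex potential, the variance of the market mode exceeds its linear value by at most a factor 3/2 for balanced orders, and by at most 4 at arbitrary imbalance. Without convexity, a factor 6 holds up to and including the mean-field critical point, and no uniform bound holds beyond it.

---

Stocks whose prices fluctuate strongly tend to be stocks whose prices are easily moved by trading. A proportionality between volatility and price impact appears in Kyle's model of informed trading [1] and in the statistics of order-driven markets [2]. Rosenow [3] interpreted it as a fluctuation-dissipation relation. He described the instantaneous return as a soft spin driven by the order imbalance, and found that the volatility over $N$ trades is $\sqrt{2N}$ times the normalized slope of the price impact function. His derivation omits the cubic restoring force. It therefore does not reach the critical state, to which he attributes large price changes, nor does it cover the coupled stocks of Ref. [4].

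One half of the relation is known to survive any nonlinearity: the response bounds the fluctuations from below [5]. The opposite inequality is the one needed to conclude that a volatile market must be illiquid. General upper bounds involve the relaxation time [6], which is itself unknown. For convex potentials, the recent proofs of the Kannan–Lovász–Simonovits conjecture [7] bound this time by a universal multiple of the largest susceptibility. According to Ref. [8], the multiple can be lowered to 16 but not below 5. Sharp thin-shell estimates [9] give a factor 2 for the variance summed over all coordinates. For nonconvex ferromagnets, Bauerschmidt and Dagallier [10] bound the relaxation time by an integral over the susceptibilities of modified models. Their bound has the optimal order for the Curie–Weiss Ising model.

In this letter, we determine the optimal constant for a single stock and prove bounds for interacting stocks that do not depend on the size of the market. In the convex case our constants lie below those attainable for general convex potentials. Our main tool is an inequality that replaces Gaussian integration by parts for increasing functions of the returns.

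***Model calculation:*** We measure time in units of the mean interval $\tau$ between trades, so that a window $\Delta t$ has length $N=\Delta t/\tau$. The instantaneous returns of $n$ stocks obey

$$
\partial_t g_i=-\partial_iH+\xi_i,\qquad 
H=\sum_i\Big(\frac{r_i}{2}g_i^2+\frac{\kappa_i}{4}g_i^4-h_ig_i\Big)-\frac12\sum_{i,j}J_{ij}g_ig_j . \tag{1}
$$

Here $\kappa_i>0$, and $J$ is symmetric with $J_{ii}=0$ and $J_{ij}\ge0$. The field $h_i=\mu q_i$ is proportional to a constant order imbalance per trade. The white noise satisfies $\langle\xi_i(t)\xi_j(t')\rangle=2\delta_{ij}\delta(t-t')$. For $n=1$ this is the model of Ref. [3], with the noise strength that corresponds to the variance formula given there.

We work in the stationary state, whose density is proportional to $e^{-H}$, and write $\langle A;B\rangle$ for a covariance. For vectors and matrices, $\le$ is meant entrywise, $\preceq$ compares quadratic forms, and $\|\cdot\|$ is the spectral norm. We put $R=\mathrm{diag}(r_i)-J$.

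The return is $G=\int_0^Ng\,dt$ and the accumulated imbalance is $\Delta Q=Nq$. Hence $\partial\langle G_i\rangle/\partial\Delta Q_j=\mu\chi_{ij}$, where $\chi_{ij}=\langle g_i;g_j\rangle$ is the susceptibility. We also define

$$
C_{ij}(t)=\langle g_i(t);g_j(0)\rangle,\qquad D=\int_0^\infty C(t)\,dt .
$$

The covariance of $G$ grows as $2ND$, so Rosenow's relation reads $D=\chi^2$. The generator $L=\nabla^2-\nabla H\cdot\nabla$ is self-adjoint with discrete spectrum. Its inverse gap is the relaxation time $T$.

Following Mori [11], let $\hat g=g-\langle g\rangle$ and $\eta=\nabla H-\chi^{-1}\hat g$. Integration by parts gives $\langle\nabla H\,\hat g^{\mathsf T}\rangle=1$, so that $\langle\eta\hat g^{\mathsf T}\rangle=0$. Since $-Lg=\nabla H$, we have $(-L)^{-1}\hat g=\chi[\hat g-(-L)^{-1}\eta]$. Using this twice gives

$$
D=\chi(1+\Pi)\chi,\qquad \Pi=\langle\eta\,(-L)^{-1}\eta^{\mathsf T}\rangle\succeq0 . \tag{2}
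$$

With $\Omega=\mathrm{diag}(3\kappa_i\langle g_i^2\rangle)$, we also have

$$
0\preceq\langle\eta\eta^{\mathsf T}\rangle=R+\Omega-\chi^{-1}. \tag{3}
$$

Equation (2) contains the known lower bound $D\succeq\chi^2$. The matrix $\Pi$ is the additional friction caused by the nonlinearity.

To treat finite windows, let the portfolio $\theta$ be a unit eigenvector of $\chi$ with eigenvalue $\chi_\theta$. A linear model with the same susceptibility has the return variance

$$
\sigma^2_{\rm lin}=2\chi_\theta^2\big[N-\chi_\theta(1-e^{-N/\chi_\theta})\big].
$$

For every $N$, the nonlinear model satisfies

$$
1\le\frac{\mathrm{Var}(\theta\cdot G)}{\sigma^2_{\rm lin}}\le\zeta,\qquad \zeta=\frac{\theta\cdot D\theta}{\chi_\theta^2}. \tag{4}
$$

To see this, write $\theta\cdot C(t)\theta=\chi_\theta\int e^{-t/x}d\nu(x)$ with a probability measure $\nu$. Because $-\dot C(0)=1$, we have $\int x^{-1}d\nu=1/\chi_\theta$, while $\int x\,d\nu=\zeta\chi_\theta$. The variance is $\chi_\theta\int F\,d\nu$, where

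$$
F(x)=2\int_0^N(N-t)e^{-t/x}dt=2x\big[N-x(1-e^{-N/x})\big].
$$

This function is convex in $1/x$. It is concave in $x$, since $F''=-4[1-e^{-y}(1+y+y^2/2)]$ with $y=N/x$. Jensen's inequality and $F(0)=0$ give $F(\chi_\theta)\le\int F\,d\nu\le F(\zeta\chi_\theta)\le\zeta F(\chi_\theta)$, which is Eq. (4). The ratio in Eq. (4) tends to 1 as $N\to0$ and to $\zeta$ as $N\to\infty$.

***Single stock:*** Our first result is that, for $n=1$, $h=0$ and $r\ge0$, the factor $\zeta$ decreases strictly with $r/\sqrt\kappa$. Consequently, for all $N$,

$$
\boxed{\;1\le\frac{\mathrm{Var}\,G}{\sigma^2_{\rm lin}}\le\zeta_c=\frac{\Gamma(1/4)^2}{\Gamma(3/4)^2}\,\frac{\pi-2\ln(1+\sqrt2)}{8\sqrt2}=1.0668\ldots\;} \tag{5}
$$

Both constants are optimal, and $\sqrt{\zeta_c}<1.033$.

We start from the standard quadrature for correlation times [12]. For any field $h$, let

$$
\lambda_h(x)=e^{H(x)}\int_x^\infty(y-\langle g\rangle)e^{-H(y)}dy,\qquad \Phi_h(x)=\int_0^x\lambda_h .
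$$

Then $-L\Phi_h=\hat g$ and $\langle g;f\rangle=\langle\lambda_hf'\rangle$. In particular, $\chi=\langle\lambda_h\rangle$ and $D=\langle\lambda_h^2\rangle$.

Set $h=0$ and $\lambda=\lambda_0$. Rescale $g$ so that $\kappa=1/2$, which leaves $\zeta$ unchanged. The variable $s=g^2/2$ has density $p(s)\propto s^{-1/2}e^{-rs-s^2/2}$, and

$$
\lambda=\Lambda(r+s),\qquad\Lambda(z)=\int_0^\infty e^{-zv-v^2/2}dv .
$$

As a Laplace transform, $\Lambda$ is strictly decreasing and strictly log-convex. Thus $\omega=-\Lambda'/\Lambda$ is positive and strictly decreasing.

Define $b(s)=p(s)^{-1}\int_s^\infty(v-\langle s\rangle)p(v)\,dv$, which is positive and vanishes as $s\to0$. We claim that $b$ increases to 1. With $U=-\ln p$, the identity $p(s)=\int_s^\infty U'p$ gives

$$
1-b(s)=\frac1{p(s)}\int_s^\infty\Big(\frac1{2v}+r+\langle s\rangle\Big)p(v)\,dv .
$$

This is positive and tends to zero as $s\to\infty$. Moreover, $b'=bU'-s+\langle s\rangle$. At any zero of $b'$ we therefore have $b''=b[1-1/(2s^2)]-1<0$, so $b$ has no local minimum. Since $b<1=b(\infty)$, it is nondecreasing.

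It follows that $w(s)=\omega(r+s)[1-b(s)]$ is strictly decreasing. For a function $\varphi(r,s)$, integration by parts gives $\partial_r\langle\varphi\rangle=\langle\partial_r\varphi-b\,\partial_s\varphi\rangle$. Hence $\partial_r\langle\lambda^j\rangle=-j\langle\lambda^jw\rangle$, and

$$
\partial_r\ln\zeta=-2\Big[\frac{\langle\lambda^2w\rangle}{\langle\lambda^2\rangle}-\frac{\langle\lambda w\rangle}{\langle\lambda\rangle}\Big]<0,\qquad
\partial_r\ln\frac{\lambda(0)}{\chi}=\frac{\langle\lambda w\rangle}{\langle\lambda\rangle}-w(0)<0 . \tag{6}
$$

The first sign holds because the decreasing functions $\lambda$ and $w$ are positively correlated under the weight $\lambda p$.

It remains to evaluate $\zeta$ at $r=0$, where we may take $H=g^4$. Then $\chi=\Gamma(3/4)/\Gamma(1/4)$ and $\lambda(x)=\frac{\sqrt\pi}{4}e^{x^4}\mathrm{erfc}(x^2)$. We use

$$
\mathrm{erfc}(z)^2=\frac4\pi\int_1^\infty\frac{e^{-z^2(1+t^2)}}{1+t^2}\,dt\qquad(z\ge0),
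$$

which is verified by differentiation. Integrating over $x$ first, we obtain

$$
D=\frac14\int_1^\infty\frac{dt}{\sqrt t\,(1+t^2)}=\frac{\pi-2\ln(1+\sqrt2)}{8\sqrt2}.
$$

This proves Eq. (5).

We need two more single-stock estimates below. For $r\ge0$, all $h$ and all $x$, and with $\chi$ taken at zero field,

$$
\lambda_h(x)\le\alpha\chi,\qquad \partial_r(1/\chi)\ge\beta, \tag{7}
$$

where

$$
\alpha=\frac{\sqrt\pi\,\Gamma(1/4)}{4\Gamma(3/4)}=1.31102\ldots,\qquad
\beta=\frac{\Gamma(1/4)^2}{8\Gamma(3/4)^2}-\frac12=0.59421\ldots
$$

The first follows by reflection coupling [13]. Start two copies $x_t,y_t$ at $x>y$, and drive them by $\xi$ and $-\xi$ until they meet. Their half distance $Z$ has noise $\xi$ and drift

$$
-rZ-\kappa Z^3-\tfrac34\kappa(x_t+y_t)^2Z\le-rZ-\kappa Z^3\le0,
$$

so they meet in finite time. Since $\lambda_h=O(x^{-2})$, both $\lambda_h$ and $\Phi_h$ are bounded. Itô's formula, applied to $\Phi_h(x_t)-\Phi_h(y_t)$ and to $\Phi_0(Z)$ up to the meeting time, gives

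$$
\Phi_h(x)-\Phi_h(y)=2\,\mathrm E\!\int Z\,dt\le2\Phi_0\Big(\frac{x-y}2\Big).
$$

Letting $y\to x$ yields $\lambda_h(x)\le\lambda_0(0)$, and $\lambda_0(0)\le\alpha\chi$ by Eq. (6).

For the second estimate, note that $\partial_r(1/\chi)=(\langle g^4\rangle/\langle g^2\rangle^2-1)/2$, which equals $\beta$ at $r=0$. Compare the density $\rho_r$ for $r>0$ with the pure quartic density $\rho_0$ of the same variance. They must cross at least twice for $x>0$. Now $\ln(\rho_r/\rho_0)$ is quadratic in $x^2$ with linear coefficient $-r/2$. It therefore equals $A(x^2-s_1)(x^2-s_2)$ with $s_1,s_2,A>0$. Integrating $(x^2-s_1)(x^2-s_2)(\rho_r-\rho_0)\ge0$ shows that $\rho_r$ has the larger fourth moment.

***Interacting stocks:*** Let $\chi_*=\|\chi\|$. We call a corresponding eigenvector the market mode. Let $X$ be the diagonal matrix of the susceptibilities at $J=0$ and $h=0$. We consider three regimes.

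| Regime | Couplings | Imbalance | Constant |
|---|---|---|---|
| (a) | $R\succeq0$ | $h=0$ | $\gamma=3/2$ |
| (b) | $R\succeq0$ | arbitrary | $\gamma=4$ |
| (c) | $r_i\ge0$ and $X^{-1}-J\succeq0$ | $h=0$ | $\gamma=6$ |

Regimes (a) and (b) include singular $R$, where the linear theory diverges. Regime (c) is the condition of mean-field stability. It allows nonconvex $H$, because $1/X_{ii}>r_i$.

Our second result is that in each regime, for every $n$ and all $\kappa_i>0$,

$$
\boxed{\;\chi_*^2\le\|D\|\le\gamma\chi_*^2,\qquad\chi_*\le T\le\gamma\chi_* .\;} \tag{8}
$$

In particular, Eq. (4) holds for the market mode with $\zeta\le\gamma$. Every unit portfolio $\theta\ge0$ also satisfies, for all $N$ and $x>0$,

$$
\mathrm{Prob}\big(|\theta\cdot(G-\langle G\rangle)|>x\big)\le2\exp\Big(-\frac{x^2}{4N\gamma^2\chi_*^2}\Big). \tag{9}
$$

In regime (a) we obtain in addition

$$
\mathrm{tr}\,D\le\tfrac32\,\mathrm{tr}\,\chi^2,\qquad\text{and}\qquad\chi^2\preceq D\preceq3\chi^2\ \text{ for a homogeneous market}. \tag{10}
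$$

A market is homogeneous if the permutations of stocks that preserve $H$ act transitively. The last bound covers every portfolio, including those with short positions.

The proofs use four known correlation inequalities, valid for all real $r_i$.

- **FKG** [14]. Increasing functions have nonnegative covariance under any positive density whose logarithm has nonnegative mixed second derivatives. In particular, their means increase with $h$.
- **Griffiths** [15]. At $h=0$, raising any $r_k$ does not increase any $\chi_{ij}$.
- **GHS** [15]. For $h\ge0$, all second derivatives of $\langle g_j\rangle$ with respect to the fields are nonpositive.
- **Ding–Song–Sun** [16]. For arbitrary fields, $\chi(h)\le\chi(0)$.

We also use that a positive definite matrix with nonpositive off-diagonal entries has a nonnegative inverse.

Throughout, $f$ is increasing in each coordinate and locally Lipschitz, and $f$ and $\nabla f$ grow at most exponentially. For a Gaussian model, $\langle g;f\rangle=\chi\langle\nabla f\rangle$. In each regime we will construct a matrix $K\ge0$ such that, for all such $f$,

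$$
\langle g;f\rangle\le K\langle\nabla f\rangle,\qquad\|K\|\le\gamma\chi_* . \tag{11}
$$

*Consequences of Eq. (11).* Since $J\ge0$, solutions of Eq. (1) driven by the same noise preserve their order. Their distance grows at most exponentially in time, because the Hessian of $H$ is bounded below. Hence $f=e^{tL}g_j$ is increasing and Lipschitz. It satisfies $\langle g_i;f\rangle=C_{ij}(t)\ge0$ and $\langle\partial_if\rangle=\langle\partial_iH\,f\rangle=-\dot C_{ij}(t)\ge0$. Thus $C\le-K\dot C$, and integration gives

$$
0\le D\le K\chi . \tag{12}
$$

Together with Eq. (2), this proves the first part of Eq. (8).

For $k>\|K\|$, the row vector $v=\mathbf 1^{\mathsf T}(k-K)^{-1}$ is positive and satisfies $vK\le kv$. Therefore $vC\le-k\,v\dot C$, and $C(t)=O(e^{-t/k})$. This decay passes to general observables by a standard monotonicity argument [17]. If $|\partial_i\varphi|\le1$ and $S=\sum_ig_i$, then $S\pm\varphi$ are increasing, and FKG gives

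$$
0\le\langle S+\varphi;e^{tL}(S-\varphi)\rangle=\mathbf 1\cdot C(t)\mathbf 1-\langle\varphi;e^{tL}\varphi\rangle .
$$

Multiples of such $\varphi$ are dense in $L^2$, so $T\le\|K\|$. Linear test functions give $T\ge\chi_*$.

For the tails we use the Feynman–Kac method [18]. For $k>0$, let $\psi_t(g)$ be the expectation of $\exp(k\int_0^t\theta\cdot\hat g\,dt')$ for the process started at $g$. It is increasing, and its logarithm is Lipschitz. Applying Eq. (11) to $\psi_t^2$ gives

$$
\tfrac12\partial_t\langle\psi_t^2\rangle=-\langle|\nabla\psi_t|^2\rangle+k\langle\theta\cdot g;\psi_t^2\rangle
\le\big\langle-|\nabla\psi_t|^2+2k\psi_t\,\theta\cdot K\nabla\psi_t\big\rangle\le k^2\|K\|^2\langle\psi_t^2\rangle .
$$

For $k<0$ the same bound follows from $f=-\psi_t^2$. By reversibility,

$$
\langle e^{k\theta\cdot(G-\langle G\rangle)}\rangle=\langle\psi_{N/2}^2\rangle\le e^{Nk^2\|K\|^2}.
$$

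Chernoff's bound gives Eq. (9).

*Construction of $K$ for convex potentials.* Conditioning on $g_i=x$ adds the fields $J_{ji}x$ to the other stocks. By FKG, $\langle f\,|\,g_i=x\rangle$ is therefore increasing in $x$. Up to a constant, it is a positive superposition of step functions. Hence

$$
\langle g_i^3;f\rangle\ge c_i\langle g_i;f\rangle,\qquad c_i=\inf_a\frac{\langle g_i^3;1_{g_i>a}\rangle}{\langle g_i;1_{g_i>a}\rangle}.
$$

With $M=\mathrm{diag}(\kappa_ic_i)$, we obtain

$$
\langle\nabla f\rangle=\langle\nabla H;f\rangle\ge(R+M)\langle g;f\rangle .
$$

We show next that $c_i>0$. For $R\succeq0$ we may then take $K=(R+M)^{-1}\ge0$, and only its norm remains to be bounded.

*Regime (b).* We claim that $c_i\ge\frac34\langle g_i^2\rangle$, whatever the density of $g_i$. Drop the index, scale to $\langle g^2\rangle=4$, and put $P(x)=x^3-3x$. We must show that $\langle P\,|\,g>a\rangle\ge\langle P\,|\,g\le a\rangle$.

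One of the two conditional second moments is at least 4. Replacing $(g,a)$ by $(-g,-a)$ if necessary, assume $\langle g^2\,|\,g>a\rangle\ge4$. Let $P_a=\max_{y\le a}P(y)$. It suffices to show $\langle P\,|\,g>a\rangle\ge P_a$.

If $|a|\ge2$, then $P(x)\ge P_a$ for all $x\ge a$. If $|a|<2$, then $P_a\le2$, and we use

$$
P(x)-P_a-\tfrac94(x^2-4)=(x-2)^2\big(x+\tfrac74\big)+2-P_a .
$$

This is nonnegative for $x\ge-7/4$. If $a<-7/4$, it increases on $[a,-7/4]$ from the value $\frac94(4-a^2)>0$. It is thus nonnegative for all $x\ge a$, and averaging over $g>a$ proves the claim.

Consequently $R+M\succeq(R+\Omega)/4$. By Eq. (3), $K\preceq4(R+\Omega)^{-1}\preceq4\chi$.

*Regime (a).* Write $m_j=\langle|g_i|^j\rangle$ for a fixed stock. By symmetry, the ratio defining $c_i$ equals $\langle|g_i|^31_{|g_i|>|a|}\rangle/\langle|g_i|1_{|g_i|>|a|}\rangle$. It is smallest at $a=0$, so $c_i=m_3/m_1$.

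By GHS, the odd function $\langle g_j\,|\,g_i=x\rangle$ is concave for $x\ge0$. Its ratio to $x$ is therefore nonincreasing in $|x|$. Under the weight $g_i^2$ this ratio is negatively correlated with $g_i^2$, which gives $\langle g_i^3g_j\rangle\le(m_4/m_2)\chi_{ij}$. With $\tilde M=\mathrm{diag}(\kappa_im_4/m_2)$, the identity $\langle\nabla H\,g^{\mathsf T}\rangle=1$ yields $1\le(R+\tilde M)\chi$. Hence

$$
0\le B:=(R+\tilde M)^{-1}\le\chi . \tag{13}
$$

The marginal density $\rho$ of $g_i$ satisfies

$$
-\frac{\rho'(x)}{x\rho(x)}=r_i+\kappa_ix^2-\sum_jJ_{ij}\frac{\langle g_j\,|\,g_i=x\rangle}{x}.
$$

The right side increases with $|x|$, so $\ln\rho$ is strictly concave in $x^2$. Choose an unnormalized centered Gaussian $\rho_G$ with the same $m_2$ and $m_3$. Then $\rho-\rho_G$ changes sign at least twice for $x>0$. By concavity it does so exactly twice, at points $x_1,x_2$, with signs $-,+,-$. Integrating

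$$
x^j(x-x_1)(x-x_2)(\rho-\rho_G)\le0
$$

over $x>0$ for $j=1,2$ shows that $m_1$ and $m_4$ do not exceed their values for $\rho_G$. Thus $m_1m_4/(m_2m_3)\le3/2$, the Gaussian value.

It follows that $\tilde M\preceq\frac32M$ and $K\preceq\frac32B$. By Eq. (13), $\|K\|\le\frac32\chi_*$. Equations (12) and (13) also give

$$
\mathrm{tr}\,D\le\mathrm{tr}\,K\chi\le\tfrac32\,\mathrm{tr}\,B\chi\le\tfrac32\,\mathrm{tr}\,\chi^2 .
$$

In a homogeneous market, $M$ and $\Omega$ are multiples of the identity, so $T\le\|K\|\le m_1/(\kappa m_3)$. The Brascamp–Lieb inequality [19] gives $\chi^{-1}\succeq R$. Equations (2) and (3) then imply $\Pi\preceq T\Omega\preceq3m_1m_2/m_3$. The marginal is even and log-concave [19], and is hence a mixture of centered uniform distributions. For such a mixture, $m_3\ge\frac32m_1m_2$. Therefore $\Pi\preceq2$, which completes Eq. (10).

*Regime (c).* As in Ref. [10], we add a mass $m$ to every $r_i$ and remove it with the help of the Ding–Song–Sun inequality. Here we transport Eq. (11) itself, uniformly in the field.

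Let $X_m$ be the matrix $X$ for the masses $r_i+m$. By Eq. (7), $X_m^{-1}-J\succeq\beta m$. In the model with added mass and arbitrary field, put $u=\langle g;f\rangle$ and condition on all stocks except $i$. This gives

$$
u_i=\langle\lambda\,\partial_if\rangle+\big\langle\bar g_i\big(h_i+(Jg)_i\big);f\big\rangle ,
$$

where $\lambda$ and the mean $\bar g_i$ are those of a single stock in the field $h_i+(Jg)_i$.

By Eq. (7), $\lambda\le\alpha(X_m)_{ii}$. The slope of $\bar g_i$ is at most $(X_m)_{ii}$, so $(X_mJg)_i-\bar g_i$ is an increasing function of $g$. FKG now gives $u\le\alpha X_m\langle\nabla f\rangle+X_mJu$. Hence, for every field,

$$
u\le K_m\langle\nabla f\rangle,\qquad K_m=\alpha(X_m^{-1}-J)^{-1}\ge0,\qquad\|K_m\|\le\frac{\alpha}{\beta m}. \tag{14}
$$

Suppose that such an inequality holds, for every field, with a matrix $K'$ at added mass $m'+\epsilon$, where $m'\ge0$. In the model with added mass $m'$, introduce $y=\epsilon g+\sqrt\epsilon\,z$, with $z$ an independent standard Gaussian vector. The joint density of $(g,y)$ satisfies the FKG condition. Given $y$, the returns have added mass $m'+\epsilon$ and field $h+y$.

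Let $\bar g(y)$ be their conditional mean. By the Ding–Song–Sun and Griffiths inequalities, $\partial\bar g/\partial y\le\chi$, where $\chi$ refers to the original model at zero field. Every component of $\chi y-\bar g(y)$ is thus increasing, and FKG gives $\langle\bar g(y);f\rangle\le\chi\langle y;f\rangle=\epsilon\chi u$. The law of total covariance yields

$$
u\le K'\langle\nabla f\rangle+\epsilon\chi u .
$$

For $\epsilon\chi_*<1$, the inequality therefore holds at added mass $m'$ with the matrix $(1-\epsilon\chi)^{-1}K'\ge0$. Removing $m$ in equal steps and letting $\epsilon\to0$ gives $K=e^{m\chi}K_m$. The choice $m=1/\chi_*$ leads to

$$
\|K\|\le\frac{e\alpha}{\beta}\,\chi_*=5.997\ldots\,\chi_* .
$$

This completes the proof of Eqs. (8)–(10).

*Sharpness of the threshold.* Consider

$$
H=\sum_i\Big(\frac r2g_i^2+\frac\kappa4g_i^4\Big)-\frac{nJ_0}2Y^2,\qquad Y=\frac1n\sum_ig_i,\qquad r>0 .
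$$

Let $\chi_1$ and $\ell(k)=\chi_1k^2/2+O(k^4)$ be the susceptibility and the cumulant generating function of one stock at $J_0=0$. The largest eigenvalue of $XJ$ tends to $J_0\chi_1$ as $n\to\infty$.

Suppose that $J_0\chi_1>1$. Then $c=\ell(J_0x)-J_0x^2/2$ is positive for some small $x$. Since $Y^2\ge2xY-x^2$, the partition function is at least $e^{cn}$ times its value at $J_0=0$. With $J_0\delta^2=c$, it follows that $\mathrm{Prob}(|Y|\le\delta)\le e^{-cn/2}$.

Take $f=\max(-1,\min(1,Y/\delta))$. The Cauchy–Schwarz inequality gives

$$
\|D\|\ge\frac{\langle\sqrt n\,Y;f\rangle^2}{\langle|\nabla f|^2\rangle}\ge n^2\delta^4(1-e^{-cn/2})^2e^{cn/2}.
$$

On the other hand, $\langle g\cdot\nabla H\rangle=n$ implies $\kappa\langle g_1^4\rangle\le1+J_0\langle g_1^2\rangle$, so that $\chi_*\le\mathrm{tr}\,\chi=O(n)$. The ratio $\|D\|/\chi_*^2$ thus diverges exponentially. No bound independent of $n$ survives if the condition $J\preceq X^{-1}$ is relaxed by any fixed factor.

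***Empirical implications:*** We have analyzed no data, but the bounds can be tested without fitting $r$ or $\kappa$. For a single stock with balanced orders and $N\gg\chi$, the volatility must lie between $1$ and $1.033$ times $\sqrt{2N}\chi$. The linear dependence reported in Ref. [3] is therefore expected whether the cubic force is weak or dominant. For a market, Eq. (8) ties the largest eigenvalue of the return covariance to the squared largest eigenvalue of the cross-impact matrix $\mu\chi$. In both cases the fluctuations must be measured at fixed order imbalance.

***Discussion:*** Equation (9) shows that, at fixed parameters, the tails of the return distribution are at most Gaussian, on a scale set by the susceptibility. This remains true in the critical state. Within these regimes, power law tails therefore require fluctuations of the liquidity, the trading frequency or the order flow.

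Only the constants in Eq. (5) and the threshold in regime (c) are shown to be optimal. The best constant for $\|D\|$ in regime (a) lies between $\zeta_c$ and $3/2$. For the summed variance at nonzero imbalance, we do not improve on the factor 2 of Ref. [9]. We have not treated frustrated couplings, time-dependent order flow, or sparse networks between their mean-field and true critical points.

In summary, the fluctuation-dissipation relation for stock prices extends to the full nonlinear soft spin model as a two-sided inequality. It is accurate to 3.3% for one stock, and it holds with constants independent of market size up to the mean-field critical point.

---

[1] A. S. Kyle, Econometrica **53**, 1315 (1985).

[2] M. Wyart, J.-P. Bouchaud, J. Kockelkoren, M. Potters, and M. Vettorazzo, Quant. Finance **8**, 41 (2008).

[3] B. Rosenow, *Fluctuations and Market Friction in Financial Trading*, arXiv:cond-mat/0107018.

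[4] V. Plerou et al., Phys. Rev. E **65**, 066126 (2002).

[5] B. I. Halperin, Phys. Rev. B **8**, 4437 (1973); A. Dechant and S.-i. Sasa, arXiv:1804.08250; A. Dechant, J. Garnier-Brun, and S.-i. Sasa, arXiv:2303.13038.

[6] G. Bakewell-Smith, F. Girotti, M. Guţă, and J. P. Garrahan, arXiv:2210.04983.

[7] P. Bizeul, B. Klartag, and J. Lehec, arXiv:2610.05474; Z. Song and X. Zhang, arXiv:2610.01447; K. Balasubramanian and S. Kasiviswanathan, arXiv:2610.07728.

[8] E. Milman, arXiv:2612.30976, Secs. 4 and 6. The lower bound 5 is credited there to P. Bizeul.

[9] Y. Chen and B. Klartag, arXiv:2607.23307; B. Letwin, arXiv:2607.24164. Theorem 2.5 of the latter implies $\mathrm{tr}\,D\le2\,\mathrm{tr}\,\chi^2$ for convex $H$.

[10] R. Bauerschmidt and B. Dagallier, arXiv:2202.02295 and arXiv:2202.02301.

[11] H. Mori, Prog. Theor. Phys. **33**, 423 (1965).

[12] P. Jung and H. Risken, Z. Phys. B **59**, 469 (1985). In probability theory, $\lambda_h$ is known as the Stein kernel.

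[13] T. Lindvall and L. C. G. Rogers, Ann. Probab. **14**, 860 (1986); M.-F. Chen and F.-Y. Wang, Trans. Am. Math. Soc. **349**, 1239 (1997).

[14] C. M. Fortuin, P. W. Kasteleyn, and J. Ginibre, Commun. Math. Phys. **22**, 89 (1971); S. Karlin and Y. Rinott, J. Multivariate Anal. **10**, 467 (1980).

[15] B. Simon and R. B. Griffiths, Commun. Math. Phys. **33**, 145 (1973); R. S. Ellis, J. L. Monroe, and C. M. Newman, Commun. Math. Phys. **46**, 167 (1976).

[16] J. Ding, J. Song, and R. Sun, arXiv:2107.09243, Corollary 1.3. The version for quartic spins is stated in Sec. 2 of the first paper of Ref. [10].

[17] C. M. Newman, Commun. Math. Phys. **74**, 119 (1980); R. Holley, Contemp. Math. **41**, 215 (1985).

[18] L. Wu, Ann. Inst. H. Poincaré Probab. Statist. **36**, 435 (2000).

[19] H. J. Brascamp and E. H. Lieb, J. Funct. Anal. **22**, 366 (1976).
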